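# EXACT RATES OF CONVERGENCE FOR THE POSTERIOR DISTRIBUTIONS OF MIXTURES OF BETAS

Claude

*Autonomous unpublished manuscript*

Rousseau (2010) showed that location mixtures of Betas estimate a $\beta$-Hölder density on $[0,1]$ at the minimax rate up to a power of $\log n$, under a positivity assumption. We find the exact $L_1$ rate of these posteriors: it is $(\log^2n/n)^{\beta/(2\beta+1)}$ for every $\beta>0$. The upper bound improves the known one. It holds for finite mixtures and for Dirichlet process mixtures, with priors that do not depend on $n$, and each of these priors obeys a matching lower bound. We also show that positivity cannot be dropped. Over a full Hölder ball the rate is $n^{-\beta_*/(2\beta_*+2)}$ up to logarithms, where $\beta_*=\min(\beta,3)$. In particular, at the density $12(x-1/2)^2$ it is only $n^{-3/8}$, up to logarithms.

**1. Introduction.** Mixture priors adapt to the smoothness of a density. This was proved for Beta kernels by Rousseau [10], and then for Gaussian kernels [8, 11, 12] and Gamma kernels [2]. For Hölder densities, these results bound the posterior rate by $n^{-\beta/(2\beta+1)}(\log n)^t$, under conditions that restrict how the density may vanish. The best exponent in [10] is $t=5\beta/(4\beta+2)$, and the best in [2] is $t=(5\beta+1)/(4\beta+2)$. Being upper bounds, they do not tell whether the logarithm or the conditions are needed. For other kinds of priors more is known: the block priors of [5] lose no logarithm, whereas the heat kernel priors of [4] provably lose one. We know of no earlier matching lower bound for a kernel mixture prior on a Hölder class.

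Here we answer both questions for the model of [10]. Let $g_{\alpha,\varepsilon}$ be the Beta density with parameters $a=\alpha/(1-\varepsilon)$ and $b=\alpha/\varepsilon$, and let

$$f=\sum_{i\ge1}p_i\,g_{\alpha,\varepsilon_i}.\tag{1.1}$$

The proofs rest on two facts. First, kernels of width $\alpha^{-1/2}$ can reproduce frequencies of order $\sqrt{\alpha\log\alpha}$ with positive weights. This lowers the approximation error from $\alpha^{-\beta/2}$ to $(\alpha\log\alpha)^{-\beta/2}$ without increasing the order of the number of components. Second, a mixture close to a smooth density has many well separated atoms, and these are almost determined by the other atoms. This gives an upper bound on the probability of small balls, which we apply to the prior and also to the posterior.

Several ideas are borrowed. The iterative correction of the mixing density comes from [10], and Fourier deconvolution is used for Gaussian mixtures in [11]. Tests built on kernel estimators come from [7], and lower bounds through small prior mass from [3]. The truncation of the stick-breaking series is as in [12]. The band-limited test functions of Section 3.3 are in the spirit of the large sieve [9].

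1.1. *Notation.* The sample $X^n=(X_1,\dots,X_n)$ is i.i.d. with density $f_0$, and $P_0,E_0$ refer to its law. The prior is $\Pi$ and the posterior is $\Pi(\cdot\mid X^n)$. We write

$$\mathrm{KL}(q,g)=\int q\log\frac qg,\qquad \mathrm{KL}_2(q,g)=\int q\log^2\frac qg,\qquad d_H(q,g)=\|\sqrt q-\sqrt g\|_2 .$$

Let $r=\lceil\beta\rceil-1$, $\beta'=\min(\beta,1)$ and $\beta_*=\min(\beta,3)$. The norm $\|u\|_{C^\beta}$ is the maximum of $\|u\|_\infty,\dots,\|u^{(r)}\|_\infty$ and the $(\beta-r)$-Hölder constant of $u^{(r)}$. The set of densities on $[0,1]$ with $\|f\|_{C^\beta}\le L$ is $\mathcal H(\beta,L)$, and $\mathcal S_k$ is the simplex in $\mathbb R^k$. Positive constants $c,C$ may change from line to line. They depend on the prior and on the class containing $f_0$, but not on $n$, $\alpha$ or $f_0$.

1.2. *Assumptions.* For $\gamma=(\gamma_0,\gamma_1)\in(0,\infty)^2$, let $\mathcal C(\beta,L,\gamma)$ be the set of densities

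$$f_0(x)=x^{\gamma_0-1}(1-x)^{\gamma_1-1}\,u\Big(\log\frac x{1-x}\Big),\qquad \|u\|_{C^\beta(\mathbb R)}\le L,\quad u\ge 1/L.\tag{1.2}$$

Assumption $\mathbf A_0$ of [10] asks that a $\beta$-Hölder density be positive on $(0,1)$ and have a nonzero derivative of order less than $\beta$ at each endpoint. Every such density has the form (1.2); see Appendix B. As in [2], the class also allows noninteger powers and unbounded densities.

1.3. *Organization of the paper.* Section 2 states the results. Section 3 studies how well, and with what probability, a mixture approximates a density. Section 4 proves the main theorems. Computations on the kernel and on the examples are in the appendices.

**2. Posterior concentration rates.** We call a prior on (1.1) *admissible* if $\alpha$, $(p_i)$ and $(\varepsilon_i)$ are independent and the following hold for some positive constants.

(P1) The $\varepsilon_i$ are i.i.d. with a density satisfying $a_2\varepsilon^T(1-\varepsilon)^T\le\pi_e(\varepsilon)\le a_1$.

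(P2) For large $t$, $\ \Pi(c_1t<\alpha<c_2t)\ge e^{-b_1\sqrt t}$ and $\Pi(\alpha>t)\le e^{-b_2\sqrt t}$.

(P3) For large $k$, all $\omega\in\mathcal S_k$ and all $0<\zeta\le1/k$,

$$\Pi\Big(\sum_{i\le k}|p_i-\omega_i|\le\zeta\Big)\ge\zeta^{b_3k},\qquad \Pi\Big(\sum_{i>k}p_i>e^{-b_4k}\Big)\le e^{-b_4k}.$$

Every *adaptive prior* of [10, Theorem 2.1] is admissible. So is every Dirichlet process mixture whose normalized base measure satisfies (P1) and whose scale satisfies (P2), for instance with $\sqrt\alpha$ Gamma distributed. Both claims are checked in Appendix B. Put

$$\tau_n=n^{-\beta/(2\beta+1)}(\log n)^{2\beta/(2\beta+1)}.$$

THEOREM 2.1. *For every admissible prior and all $\beta,L,\gamma$, there is $M$ such that*

$$\sup_{f_0\in\mathcal C(\beta,L,\gamma)}E_0\,\Pi\big(\|f-f_0\|_1>M\tau_n\mid X^n\big)\to0 .$$

The exponent of $\log n$ here is $4\beta/(4\beta+2)$. In [10] it is $5\beta/(4\beta+2)$ when the number of components has Poisson-type tails, and it is larger by $1/2$ for geometric tails. For the Dirichlet process, [10] imposes $\alpha\ge n^t$ and obtains the exponent $5\beta/(2\beta+1)$, for $\beta\le1/t-1/2$ only.

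No admissible prior does better than Theorem 2.1.

THEOREM 2.2. *For every admissible prior, $\beta>0$ and $L>1$, there are $c>0$ and densities $f_0=f_{0,n}\in\mathcal H(\beta,L)\cap\mathcal C(\beta,L,(1,1))$ such that*

$$E_0\,\Pi\big(\|f-f_0\|_1\le c\tau_n\mid X^n\big)\to0 .$$

*If $\beta$ is not an integer, $f_0$ can be chosen independent of $n$.*

The $L_1$ minimax rate over the whole of $\mathcal H(\beta,L)$ is $n^{-\beta/(2\beta+1)}$, so one might hope to remove the positivity assumption. This fails by a power of $n$, for every $\beta$.

THEOREM 2.3. *Consider an admissible prior and $\beta>0$, and let $\rho_n=n^{-\beta_*/(2\beta_*+2)}$.*

(i) *For every $L$,*

$$\sup_{f_0\in\mathcal H(\beta,L)}E_0\,\Pi\big(\|f-f_0\|_1>\rho_n\log^2n\mid X^n\big)\to0 .$$

(ii) *For $L$ large enough, there are $f_0=f_{0,n}\in\mathcal H(\beta,L)$ such that*

$$E_0\,\Pi\big(\|f-f_0\|_1\le\rho_n(\log n)^{-6-8/\beta_*}\mid X^n\big)\to0 .$$

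*If $\beta\ge3$, one can take $f_0(x)=12(x-1/2)^2$.*

Zeros are known to make estimation harder in Hellinger distance [1]. In $L_1$ the loss is due to the prior: a zero forces the common kernel width to be small, and the posterior then undersmooths where $f_0$ is positive. We do not determine the exact power of $\log n$ in Theorem 2.3.

**3. Approximation by continuous and discrete mixtures.** From now on we work on the logit scale, which preserves all the distances above. Let $A(y)=\log(1+e^y)$, $x=A'(y)$ and $\varepsilon=A'(\theta)$. The observations become $Y_j=\log(X_j/(1-X_j))$. The kernel, the mixture and the true density become

$$K_\theta(y)=\frac{e^{ay-(a+b)A(y)}}{B(a,b)},\qquad g=\sum_ip_iK_{\theta_i},\qquad q=wu,\quad w(y)=x^{\gamma_0}(1-x)^{\gamma_1}.$$

Note that $A''=x(1-x)$ and $a+b=\alpha/A''(\theta)$. For $f_0\in\mathcal H(\beta,L)$ we take $\gamma=(1,1)$ and $u=f_0\circ A'$, so that $u\ge0$ and $\|u\|_{C^\beta}\le C$. We write $P=\sum p_i\delta_{\theta_i}$ and $\sigma=\alpha^{-1/2}$. The $N(0,\sigma^2)$ density is $\phi_\sigma$, and $\phi=\phi_1$.

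Let $\mathcal B_\Lambda$ be the set of bounded functions with Fourier transform supported in $[-\Lambda,\Lambda]$. Fix an even Schwartz function $V\in\mathcal B_2$ with $\hat V\ge0$ and $\hat V=1$ near $[-1,1]$, and put $V_\Lambda=\Lambda V(\Lambda\,\cdot)$. The moments of $V$ of positive order vanish, and the $C^\beta$ norm of $q$ on $[y-1,y+1]$ is at most $Cw(y)$. Taylor's formula therefore gives

$$\|u-V_\Lambda*u\|_\infty+\|q-V_\Lambda*q\|_1\le C\Lambda^{-\beta},\qquad\|q(\cdot+t)-q\|_1\le C|t|^{\beta'}.\tag{3.1}$$

Define $U_\Lambda$ by $\hat U_\Lambda(\xi)=\hat V(\xi/\Lambda)e^{\sigma^2\xi^2/2}$. Bounding three derivatives of $\xi\mapsto\hat U_\Lambda(\Lambda\xi)$, we get

$$\phi_\sigma*U_\Lambda=V_\Lambda,\qquad\int U_\Lambda=1,\qquad\int(1+\Lambda|t|)\,|U_\Lambda(t)|\,dt\le Ce^{3\Lambda^2/\alpha}.\tag{3.2}$$

The next two lemmas are proved in Appendix A.

LEMMA 3.1. (i) *For all $\alpha>0$, we have $K_\theta(\theta)\le\sqrt\alpha$ and*

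$$K_\theta(y)=K_\theta(\theta)e^{-\alpha\Phi(\theta,y)},\qquad\Phi(\theta,y)=\int_\theta^y(y-t)\frac{A''(t)}{A''(\theta)}\,dt.$$

(ii) *Let $H(y,\theta)=K_\theta(y)w(\theta)/w(y)$ and $s=(y-\theta)/\sigma$. For each fixed $m\ge1$, uniformly in $y,\theta$ as $\alpha\to\infty$,*

$$\sigma H(y,\theta)=\phi(s)\Big[1+\sum_{j=1}^{m-1}\sigma^jQ_j(y,s)\Big]+O(\sigma^me^{-|s|}).\tag{3.3}$$

*The $Q_j$ are polynomials in $s$ whose coefficients are bounded functions of $y$ with bounded derivatives of all orders, and $Q_1$ is odd in $s$.*

(iii) *For large $\alpha$ and all $\theta$,*

$$\|K_\theta-\phi_\sigma(\cdot-\theta)\|_1\le C\sigma,\qquad\|\partial_\theta[K_\theta-\phi_\sigma(\cdot-\theta)]\|_1\le C,\qquad\|\partial_\theta K_\theta\|_\infty\le C\alpha.$$

*For $\theta$ in a fixed compact set, $|\log K_\theta(y)|+|\partial_\theta^2\log K_\theta(y)|\le C\alpha(1+|y|)$.*

LEMMA 3.2. *For all $\alpha,\Lambda>0$ and every mixture $g$,*

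$$\|g-V_\Lambda*g\|_1\le C\exp\{-c\min(\Lambda^2/\alpha,\Lambda)\}.$$

3.1. *Continuous mixtures.* Put $Sv(y)=\int H(y,\theta)v(\theta)\,d\theta$, so that $wSv$ is the mixture with mixing function $wv$. Let $\Lambda_\alpha=\sqrt{\alpha\log\alpha}$.

THEOREM 3.1. *Let $f_0\in\mathcal C(\beta,L,\gamma)$. For large $\alpha$ there is $v\in\mathcal B_{\Lambda_\alpha}$ with $1/(2L)\le v\le2L$ and*

$$\|Sv-u\|_\infty\le C(\alpha\log\alpha)^{-\beta/2}.$$

PROOF. Fix an integer $m>\beta$, and let $\Lambda=\kappa\Lambda_\alpha$ with $\kappa^2=\beta'/12$. A polynomial times $\phi$ is a combination of derivatives of $\phi$. Hence (3.3) gives, for bounded $v$,

$$Sv=(1+\mathcal E)(\phi_\sigma*v)+O(\sigma^m\|v\|_\infty),\qquad\mathcal E=\sigma\sum_{l=0}^{l_0}c_l(y)(\sigma\partial_y)^l.\tag{3.4}$$

The $c_l$ and their derivatives are bounded uniformly in $\sigma$. Replacing $c_l$ by $V_{\Lambda/(2m)}*c_l$ changes it by $O(\sigma^m)$. Since $\|(\sigma\partial)^l\phi_\sigma*v\|_\infty\le C\|v\|_\infty$, we may therefore assume in (3.4) that $c_l\in\mathcal B_{\Lambda/m}$.

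Let $u_0=V_{\Lambda/(2m)}*u$. Then $\mathcal E^ju_0\in\mathcal B_{(j+1)\Lambda/m}$. Bernstein's inequality states that $\|z'\|_\infty\le\Lambda\|z\|_\infty$ for $z\in\mathcal B_\Lambda$. For such $z$ it gives $\|\mathcal Ez\|_\infty\le\varrho\|z\|_\infty$, with $\varrho=C\sigma(\log\alpha)^{l_0/2}$. Define

$$z=\sum_{j=0}^{m-1}(-\mathcal E)^ju_0\in\mathcal B_\Lambda,\qquad v=U_\Lambda*z\in\mathcal B_\Lambda .$$

Then $\phi_\sigma*v=z$. By (3.1) and (3.2),

$$\|v-u\|_\infty\le\|U_\Lambda\|_1\|z-u\|_\infty+\|U_\Lambda*u-u\|_\infty\le C\alpha^{\beta'/4}(\varrho+\Lambda^{-\beta'})\to0,$$

which gives the bounds on $v$. Finally $(1+\mathcal E)z=u_0-(-\mathcal E)^mu_0$, so that

$$\|Sv-u\|_\infty\le C(\Lambda^{-\beta}+\varrho^m+\sigma^m)\le C\Lambda^{-\beta}.\qquad\square$$

When $u$ has zeros, this $v$ need not be positive. We then use a cruder approximation.

THEOREM 3.2. *Let $f_0\in\mathcal H(\beta,L)$ with $\beta\le3$. For large $\alpha$ there is $v\in\mathcal B_{\Lambda_\alpha}$ with $\sigma^\beta\le v\le C$ and $d_H^2(q,wSv)\le C\sigma^\beta\log\alpha$.*

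PROOF. Take $v=V_{1/\sigma}*u+C\sigma^\beta$ with $C$ large. By (3.1), $v\ge\sigma^\beta$ and $Sv=Su+O(\sigma^\beta)$. By (3.3) and the oddness of $Q_1$,

$$\int H\,d\theta=1+O(\sigma^2),\qquad\int(\theta-y)H\,d\theta=O(\sigma^2),\qquad\int|\theta-y|^tH\,d\theta=O(\sigma^t)\quad(t>0).$$

If $\beta\le2$, Taylor's formula gives $|Sv-u|\le C\sigma^\beta$, which suffices.

If $2<\beta\le3$, it gives $|Sv-u|\le C\sigma^2(u+|u'|+|u''|)+C\sigma^\beta$. Since $u\ge0$ on $\mathbb R$, we have $u'^2\le2\|u''\|_\infty u$. Using $(\sqrt t-\sqrt u)^2\le\min\{|t-u|,(t-u)^2/u\}$, we obtain

$$(\sqrt{Sv}-\sqrt u)^2\le C(\sigma^\beta+F),\qquad F=\min\{\sigma^2|u''|,\ \sigma^4u''^2/u\}.$$

As $w$ decays exponentially, it is enough to show that $\int F\le C\sigma^\beta\log\alpha$ on each unit interval.

Where $|u''|\le\sigma^{\beta-2}$ we have $F\le\sigma^\beta$. The rest of the interval splits into $O(\log\alpha)$ sets $\{\lambda<|u''|\le2\lambda\}$ with $\sigma^{\beta-2}\le\lambda\le C$. Each such set is covered by $C\lambda^{-1/(\beta-2)}$ intervals on which $|u''|\ge\lambda/2$. On one of these intervals $u$ is strongly convex or strongly concave, so $\{0\le u\le t\}$ has measure at most $C\sqrt{t/\lambda}$. The contribution of this interval is thus at most

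$$C\int\min\{\sigma^2\lambda,\sigma^4\lambda^2/u\}\le C\int_0^{\sigma^2\lambda}\sigma^2\sqrt{\lambda/t}\,dt\le C\sigma^3\lambda .$$

Each set therefore contributes at most $C\sigma^3\lambda^{(\beta-3)/(\beta-2)}\le C\sigma^\beta$. $\square$

3.2. *Discrete mixtures.* A band-limited mixing function can be sampled on a regular grid.

LEMMA 3.3. *For each $m$ there is $c>0$ such that, with $\delta=c/\Lambda_\alpha$, for large $\alpha$ and all $v\in\mathcal B_{\Lambda_\alpha}$,*

$$\sup_y\Big|\delta\sum_{t\in\delta\mathbb Z}H(y,t)v(t)-Sv(y)\Big|\le C\sigma^m\|v\|_\infty .$$

PROOF. Since $\delta\le\sigma$, the remainder in (3.3) contributes $O(\sigma^m\|v\|_\infty)$ to both the sum and the integral. So we may replace $H(y,\theta)$ by $\psi(y-\theta)$, where $\psi=\sigma^l\phi_\sigma^{(l)}$ for one of finitely many $l$.

Let $\Lambda=C_1\Lambda_\alpha$. For $C_1$ large, the Fourier transform of $\psi-V_\Lambda*\psi$ and its second derivative have $L_1$ norms at most $\sigma^m$. Hence $|\psi-V_\Lambda*\psi|(t)\le\sigma^m/(1+t^2)$, and we may replace $\psi$ by $V_\Lambda*\psi$. Now $\theta\mapsto(V_\Lambda*\psi)(y-\theta)v(\theta)$ is a Schwartz function in $\mathcal B_{3\Lambda}$. By Poisson summation, its Riemann sum equals its integral as soon as $2\pi/\delta>3\Lambda$. $\square$

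THEOREM 3.3. *Let $v\in\mathcal B_{\Lambda_\alpha}$ satisfy $\sigma^\beta\le v\le C$, $u\le M\,Sv$ and $d_H(q,wSv)\le\eta$, where $M\ge e$ and $\sigma^{\beta+1}\le\eta\le1/4$. For an admissible prior and large $\alpha$,*

$$\Pi\big(\mathrm{KL}(q,g)\le C\eta^2\log M,\ \ \mathrm{KL}_2(q,g)\le C\eta^2\log^2M\ \big|\ \alpha\big)\ge e^{-C\sqrt\alpha(\log\alpha)^{5/2}}.$$

PROOF. Fix an integer $m\ge3\beta+2$ and take $\delta$ from Lemma 3.3. Choose $R=C_1\log\alpha$ such that $\int_{|y|>R}(1+y^2)\sqrt w\le\sigma^{m+4}$. Let $t_1,\dots,t_N$ be the points of $\delta\mathbb Z\cap[-R-1,R+1]$, so that $N\asymp\sqrt\alpha(\log\alpha)^{3/2}$. Put

$$\omega_i=\delta w(t_i)v(t_i),\qquad\Omega=\sum_i\omega_i,\qquad g_*=\sum_i\omega_iK_{t_i}.$$

By Lemma 3.3 and (3.3), $g_*\le Cw$ on $\mathbb R$ and $g_*=w\,(Sv+O(\sigma^m))$ on $[-R,R]$. Hence

$$\Omega=\int_{-R}^RwSv+O(\sigma^m),\qquad|\Omega-1|\le C\eta,\qquad\Omega\ge1/2.\tag{3.5}$$

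Let $\zeta=\alpha^{-C_2}$ with $C_2$ large, and consider the event

$$\sum_{i\le N}|p_i-\omega_i/\Omega|\le\zeta,\qquad\max_{i\le N}|\theta_i-t_i|\le\zeta .$$

By (P1), the density of $\theta_i$ is at least $\alpha^{-C}$ on $[-R-2,R+2]$. By (P3), the event then has probability at least $e^{-CN\log\alpha}$.

On this event Lemma 3.1 gives $\|g-g_*/\Omega\|_\infty\le C\alpha\zeta$, which is at most $\sigma^mw$ on $[-R,R]$. Since $Sv\ge\sigma^\beta/2$,

$$g=\Omega^{-1}wSv\,\big(1+O(\sigma^{m-\beta})\big)\quad\text{on }[-R,R],\qquad\sigma^{m-\beta}\le\eta^2 .$$

With (3.5), this yields

$$q\le CMg\ \text{ on }[-R,R],\qquad\int_{-R}^R(\sqrt q-\sqrt g)^2\le C\eta^2,\qquad\int_{|y|>R}g\le C\eta^2.$$

Wherever $q\le CMg$, we have the elementary inequalities

$$q\log\frac qg-q+g\le C(\sqrt q-\sqrt g)^2\log M,\qquad q\log^2\frac qg\le C(\sqrt q-\sqrt g)^2\log^2M.$$

For the tails, $P([-2,2])\ge c\sigma^\beta$, so Lemma 3.1 gives $|\log g(y)|\le C\alpha(1+|y|)$. Thus $q\,(1+\log^2(q/g))\le C\alpha^2(1+y^2)\sqrt w$, and the integral of this over $|y|>R$ is $O(\sigma^m)$. Writing $\mathrm{KL}(q,g)=\int(q\log(q/g)-q+g)$ completes the proof. $\square$

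3.3. *Mixtures with random locations.* We now bound the probability of a small ball from above. The scale and the weights are fixed, and the locations need not be identically distributed.

THEOREM 3.4. *There is $c_0>0$ with the following property. Suppose that $q\ge\lambda>0$ on an interval $I$ of length $R\ge1$. Fix a large $\alpha$, weights $(p_i)$, an integer $k$, and numbers $\eta>0$ and $D\ge\sqrt\alpha$. Put $G=e^{3D^2/\alpha}$, and assume that*

$$G(\eta+\sigma^{\beta'})+\sum_{i>k}p_i\le c_0\lambda.\tag{3.6}$$

*Let the $\theta_i$ be independent with densities $\pi_i$, and set*

$$I_j=[j/D,(j+1)/D),\qquad W=\sum_{i\le k}\ \sum_{j:\,I_j\subset I}\ \sup_{I_j}\pi_i .$$

*Then, for an integer $N\asymp RD$,*

$$\Pr(\|g-q\|_1\le\eta)\le\Big(\frac{C\,G\,\eta\,k\,W}{\lambda R^2D^3}\Big)^N.$$

PROOF. Call the atom $i$ *heavy* if $i\le k$ and $p_i\ge c_0\lambda/k$. Let $\tilde P$ be the part of $P$ carried by heavy atoms. The other atoms have total mass at most $2c_0\lambda$.

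We use two Schwartz functions in $\mathcal B_1$. The first is $\psi(t)=c(\ell^2-t^2)V(t/4)^2$, with $\ell$ large and $c>0$ chosen so that $\int\psi=1$. It is nonpositive outside $[-\ell,\ell]$. The second is $\chi(t)=C_1tV(t/C_2)$, with constants such that $\chi'\ge1$ on $[0,1]$. Fix an integer $\ell_0$ with

$$\sum_{|j|\ge\ell_0}\ \sup_{[j,j+1]}|\chi'|\le1/2.$$

*Step 1: many cells contain a heavy atom.* Suppose that $\|g-q\|_1\le\eta$. By Lemma 3.1(iii), $\|\phi_\sigma*P-q\|_1\le\eta+C\sigma$. Let $\psi_D=D\psi(D\,\cdot)$. Since $\psi_D*P=\psi_D*U_D*\phi_\sigma*P$, the bounds (3.1), (3.2) and (3.6) give, for $c_0$ small,

$$\|\psi_D*\tilde P-q\|_1\le CG(\eta+\sigma^{\beta'})+Cc_0\lambda\le\lambda/2 .$$

If $y\in I$ has no heavy atom within distance $\ell/D$, then $\psi_D*\tilde P(y)\le0$ while $q(y)\ge\lambda$. Such points have measure at most $1/2\le R/2$. Hence at least $cRD$ cells $I_j\subset I$ contain a heavy atom.

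After thinning, we obtain a set $\mathcal I$ of $N=\lceil c'RD\rceil$ heavy atoms and cells $I_{j_i}\subset I$ with $\theta_i\in I_{j_i}$, where $|j_i-j_{i'}|\ge\ell_0$ for distinct $i,i'\in\mathcal I$. We call any such family $(i,j_i)_{i\in\mathcal I}$ a *pattern*.

*Step 2: the atoms of a pattern are almost determined.* Fix a pattern and all $\theta_i$ with $i\notin\mathcal I$. Take two points $(\theta_i)$ and $(\theta_i')$ of $\prod_{i\in\mathcal I}I_{j_i}$ whose mixtures $g,g'$ are both within $\eta$ of $q$, and let $P,P'$ be their mixing measures. Put

$$s_i=\operatorname{sign}(\theta_i-\theta_i'),\qquad\Psi(t)=\sum_{i\in\mathcal I}s_i\chi(Dt-j_i),\qquad\Delta=\sum_{i\in\mathcal I}p_i|\theta_i-\theta_i'|,$$

with $\operatorname{sign}0=1$. Then $\Psi\in\mathcal B_D$ and $\|\Psi\|_\infty\le C$. By the choice of $\ell_0$, $s_i\Psi'\ge D/2$ on $I_{j_i}$. Therefore

$$\frac{D\Delta}2\le\int\Psi\,d(P-P')=\int(U_D*\Psi)\,\big(\phi_\sigma*(P-P')\big)\le CG\,\big(\|g-g'\|_1+\Delta\big).$$

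The last inequality uses (3.2) and the second bound of Lemma 3.1(iii). As $\lambda\le1$, (3.6) implies $G\le c_0/\sigma\le c_0D$. So for $c_0$ small the term $CG\Delta$ is absorbed on the left, and $\Delta\le CG\eta/D$. Since the atoms are heavy,

$$\sum_{i\in\mathcal I}|\theta_i-\theta_i'|\le\varrho:=\frac{CG\eta k}{\lambda D}.$$

Thus the points of $\prod_{i\in\mathcal I}I_{j_i}$ with $\|g-q\|_1\le\eta$ lie in an $\ell_1$ ball of volume $(2\varrho)^N/N!$.

*Step 3: summing over patterns.* By Step 2 and independence, a given pattern occurs together with $\|g-q\|_1\le\eta$ with probability at most

$$\frac{(2\varrho)^N}{N!}\prod_{i\in\mathcal I}\sup_{I_{j_i}}\pi_i .$$

The sum of these products over all patterns is at most $W^N/N!$. By Step 1, the required probability is at most $(2e^2\varrho W/N^2)^N$. $\square$

**4. Proofs of Theorems 2.1–2.3.** We let $f_0$ depend on $n$ within its class, which gives uniformity. A sequence of events is *negligible* if its expected posterior probability tends to zero. Let

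$$Z_n=\int\prod_{j\le n}\frac gq(Y_j)\,d\Pi .$$

We use the standard bound of [6, Lemma 8.1], which follows from the inequalities of Jensen and Chebyshev. If $\mathrm{KL}(q,g)\le\epsilon_1$ and $\mathrm{KL}_2(q,g)\le\epsilon_2$ on an event $B$, then

$$P_0\big(Z_n<\Pi(B)e^{-2n\epsilon_1}\big)\le\epsilon_2/(n\epsilon_1^2).\tag{4.1}$$

LEMMA 4.1. *Suppose that $P_0(Z_n\ge e^{-E_n})\to1$, where $E_n\ge\log n$.*

(i) *Events $B_n$ are negligible if there are tests $\varphi_n$, possibly zero, such that $E_0\varphi_n\to0$ and $\int_{B_n}E_g(1-\varphi_n)\,d\Pi=o(e^{-E_n})$.*

(ii) *Outside a negligible event, $\alpha\le CE_n^2$ and $\sum_{i>k_n}p_i\le1/n$, where $k_n=\lceil CE_n\rceil$.*

(iii) *Let $\bar\alpha_n\ge\log n$ and $\Lambda=C_1\sqrt{\bar\alpha_n\log n}$, with $C_1$ large. Then $\|g-V_\Lambda*g\|_1\le1/n$ whenever $\alpha\le\bar\alpha_n$, and the following event is negligible:*

$$\Big\{\alpha\le\bar\alpha_n,\ \ \|g-q\|_1>C\Big(\sqrt{(\Lambda+E_n)/n}+\Lambda^{-\beta}\Big)\Big\}.$$

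PROOF. Part (i) follows from Bayes' formula and Fubini's theorem. Part (ii) follows from (i), (P2) and (P3). The first claim of (iii) is Lemma 3.2. For the second, let

$$T_n=\Big\|\frac1n\sum_jV_\Lambda(\cdot-Y_j)-V_\Lambda*q\Big\|_1 .$$

By the Cauchy–Schwarz inequality with weight $1+y^2$,

$$E_0T_n\le n^{-1/2}\int(V_\Lambda^2*q)^{1/2}\le C\sqrt{\Lambda/n}.$$

By Jensen's inequality and (3.1),

$$E_gT_n\ge\|V_\Lambda*(g-q)\|_1\ge\|g-q\|_1-1/n-C\Lambda^{-\beta}.$$

Changing one observation changes $T_n$ by at most $2\|V\|_1/n$. By the bounded differences inequality, $T_n$ deviates from its mean by more than $t$ with probability at most $2e^{-cnt^2}$, under any density. Apply (i) with the test $\mathbf 1\{T_n>C_2\sqrt{(\Lambda+E_n)/n}\}$, for $C_2$ large. $\square$

4.1. *Proof of Theorem 2.1.* Let $J=(n/\log^2n)^{1/(2\beta+1)}$, so that $\tau_n=J^{-\beta}$ and $n\tau_n^2=J\log^2n$.

For $\alpha\in(c_1J^2/\log n,\ c_2J^2/\log n)$, Theorem 3.1 allows us to apply Theorem 3.3 with $\eta=C\tau_n$ and constant $M$. For these $\alpha$ we have $\sqrt\alpha(\log\alpha)^{5/2}\asymp J\log^2n$. By (P2) and (4.1), Lemma 4.1 holds with $E_n=CJ\log^2n$. Its parts (ii) and (iii), with $\bar\alpha_n=CE_n^2$, show that outside a negligible event

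$$\sum_{i>k_n}p_i\le1/n,\qquad\|g-q\|_1\le\eta_n:=\tau_n\log n.\tag{4.2}$$

We claim that, for a large constant $C_*$,

$$\{\alpha>C_*J^2/\log n\}\ \text{ is negligible}.\tag{4.3}$$

Condition on such an $\alpha$ and on weights satisfying the first inequality of (4.2). Let $d=\beta'/(2\beta+1)$. We apply Theorem 3.4 to the prior, with

$$D^2=\tfrac d{12}\,\alpha\log n,\qquad G=n^{d/4},\qquad\lambda=n^{-d/4},\qquad k=k_n,\qquad\eta=\eta_n.$$

Since $q\ge w/L$, we have $q\ge\lambda$ on an interval of length $R=c\log n$. Condition (3.6) holds because $\eta_n+\sigma^{\beta'}\le n^{-d+o(1)}$. By (P1), $W\le Ck_nRD$. Also $D\ge c\sqrt{C_*}\,J$, so that $k_n/D\le C\log^2n$. The conditional prior probability of $\|g-q\|_1\le\eta_n$ is therefore at most

$$\Big(\frac{CG\eta_nk_n^2}{\lambda D^2}\Big)^N\le n^{-dN/3}\le\exp\{-c\sqrt{C_*}\,J\log^2n\},$$

where $c$ does not depend on $C_*$. For $C_*$ large this is $o(e^{-E_n})$. Lemma 4.1(i) and (4.2) now give (4.3).

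Finally, apply Lemma 4.1(iii) again, with $\bar\alpha_n=C_*J^2/\log n$. Then $\Lambda\asymp J$, and outside a negligible event

$$\|g-q\|_1\le C\big(\sqrt{E_n/n}+J^{-\beta}\big)\le M\tau_n.\qquad\square$$

4.2. *Proof of Theorem 2.2.* By (4.3) and Lemma 4.1(iii), there is $\Lambda\asymp J$, common to all $f_0\in\mathcal C(\beta,L,(1,1))$, such that $\|g-V_\Lambda*g\|_1\le1/n$ outside a negligible event. Let $\xi$ be the power of $2$ in $[2\Lambda,4\Lambda)$. The Fourier transform of $V_\Lambda*g$ vanishes at $\xi$. Hence, outside a negligible event,

$$\|g-q\|_1\ge\Big|\int q(y)\sin(\xi y)\,dy\Big|-\frac1n.\tag{4.4}$$

Fix a smooth even function $\varphi$ with $\mathbf 1_{[-1,1]}\le\varphi\le\mathbf 1_{[-2,2]}$, and take

$$q(y)=A''(y)+\varrho\,\varphi(y)F(y),\qquad F(y)=\xi^{-\beta}\sin(\xi y).$$

If $\beta$ is not an integer, take instead the Weierstrass function $F(y)=\sum_{j\ge1}2^{-j\beta}\sin(2^jy)$, which does not depend on $n$.

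In both cases $F$ is odd and $\|F\|_{C^\beta}\le C$. So for a small constant $\varrho$, $q$ is a density, and the corresponding $f_0$ lies in $\mathcal H(\beta,L)\cap\mathcal C(\beta,L,(1,1))$. Since $A''$ is even and $\hat\varphi$ decays rapidly, the integral in (4.4) equals $\varrho\,\xi^{-\beta}(\frac12\int\varphi+o(1))$. This is of exact order $\tau_n$. $\square$

4.3. *Proof of Theorem 2.3.* Now let $J=n^{1/(\beta_*+1)}$, so that $\rho_n^2=J^{-\beta_*}=J/n$.

For $\alpha\in(c_1J^2,c_2J^2)$, apply Theorems 3.2 and 3.3 with $\beta_*$ in place of $\beta$, $\eta^2=C\rho_n^2\log n$ and $M=C\sigma^{-\beta_*}$. By (P2) and (4.1), Lemma 4.1 holds with $E_n=J\log^3n$. Its parts (ii) and (iii) give $\|g-q\|_1\le C\rho_n(\log n)^{7/4}$ outside a negligible event. This proves (i).

For (ii), let $h=J^{-1}(\log n)^{4/\beta_*}$, so that $nh^{\beta_*}=E_n\log n$. If $\beta\ge3$, take $f_0(x)=12(x-1/2)^2$ and $\mathcal Z=\{0\}$. If $\beta<3$, take $\mathcal Z=2\pi h\mathbb Z\cap[0,1/2]$ and

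$$q(y)=A''(y)\Big[c_n\varphi(y-4)+h^\beta\varphi(y)\sin^2\frac y{2h}\Big],$$

where $\varphi$ is as in Section 4.2 and $c_n\asymp1$ normalizes $q$. In both cases $f_0\in\mathcal H(\beta,L)$ for $L$ large, and $q\ge c$ on $I=[3,4]$.

*Step 1: the zeros force $\alpha>h^{-2}$.* For $0<\varrho<1$ and $l=0,1,2$, put $B_l=\mathcal Z+[lh,(l+\varrho)h]$. Write $q(B)=\int_Bq$. With constants independent of $\varrho$,

$$q(B_0)\asymp\varrho^3h^{\beta_*},\qquad q(B_1)\asymp q(B_2)\asymp\varrho h^{\beta_*}.\tag{4.5}$$

Let $\alpha\le h^{-2}$. For $|y|\le1$ and all $\theta$, we claim that

$$K_\theta(y)\le C\sqrt{K_\theta(y-h)K_\theta(y+h)}+e^{-c/h^2}.$$

If $a+b\le h^{-2}/A''(2)$, the first term suffices, because $|\partial_y^2\log K_\theta|\le a+b$. Otherwise $A''(\theta)=\alpha/(a+b)<A''(2)$, so $|\theta|>2$. Then $\alpha\Phi(\theta,y)\ge(a+b)A''(2)/2\ge1/(2h^2)$, and the second term suffices by Lemma 3.1(i).

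Integrating and using the Cauchy–Schwarz inequality, we get

$$g(B_1)\le C\sqrt{g(B_0)g(B_2)}+e^{-c/h^2}.$$

Fix $\varrho$ small. By (4.5), for large $n$ some ratio $g(B_l)/q(B_l)$ must then lie outside $[1/4,4]$. Consider the test that rejects unless, for each $l$, the number of observations in $B_l$ lies in $[nq(B_l)/2,\,2nq(B_l)]$. By Chernoff's bounds, both its errors are at most $Ce^{-cnh^{\beta_*}}=o(e^{-E_n})$. So $\{\alpha\le h^{-2}\}$ is negligible.

*Step 2: the posterior is then spread out.* Introduce the allocation variables $z_j$, with $\Pr(z_j=i\mid p)=p_i$ and $Y_j\sim K_{\theta_{z_j}}$. Let $n_i=\#\{j:z_j=i\}$. Given the data, the allocations, $\alpha$ and the weights, the $\theta_i$ are independent, with densities

$$\pi_i(\theta)\propto\pi(\theta)e^{\ell_i(\theta)},\qquad\ell_i(\theta)=\sum_{j:z_j=i}\log K_\theta(Y_j).$$

Here $\pi$ is the prior density of $\theta_i$, which is bounded above and below on $[2,5]$.

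By Step 1 and Lemma 4.1(ii), we may assume that $\alpha>h^{-2}$ and $\sum_{i>k_n}p_i\le1/n$. We may also assume that $\max_j|Y_j|\le2\log n$, as this has $P_0$-probability tending to one. Lemma 3.1(iii) then gives $|\ell_i''|\le M_i^2$ on $[2,5]$, where $M_i=C\sqrt{\alpha(n_i+1)\log n}$.

For $\theta\in I$ and $|t|\le1/M_i$, we have $\ell_i(\theta+t)+\ell_i(\theta-t)\ge2\ell_i(\theta)-1$. Hence $\pi_i(\theta+t)+\pi_i(\theta-t)\ge c\,\pi_i(\theta)$, and integrating in $t$ gives

$$\pi_i(\theta)\le CM_i\int_{\theta-1/M_i}^{\theta+1/M_i}\pi_i .$$

Take $D=\sqrt\alpha\le M_i$. Summing over cells, and then over $i\le k_n\le n$, we obtain

$$W\le C\sum_{i\le k_n}M_i\le C\sqrt{\alpha k_nn\log n}.$$

Apply Theorem 3.4 to this conditional law, with $R=1$, $\lambda=c$, $G=e^3$ and $\eta=\rho_n(\log n)^{-6-8/\beta_*}$. Condition (3.6) holds for large $n$. The quantity raised to the power $N$ is at most

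$$C\eta\,k_n^{3/2}h^2\sqrt{n\log n}\le C\eta\sqrt{n/J}\,(\log n)^{5+8/\beta_*}=C/\log n.$$

So the conditional probability of $\|g-q\|_1\le\eta$ tends to zero, uniformly in the conditioning variables. Averaging over them proves (ii). $\square$

## APPENDIX A: PROOFS OF LEMMAS 3.1 AND 3.2

PROOF OF LEMMA 3.1. Since $a=(a+b)A'(\theta)$, the formula in (i) is Taylor's formula for $A$. Write $\Gamma(z)=\sqrt{2\pi}\,z^{z-1/2}e^{-z+\mu(z)}$. Binet's function $\mu$ is positive and decreasing on $(0,\infty)$. At infinity it has an asymptotic expansion in odd powers of $1/z$, and $\mu^{(j)}(z)=O(z^{-j-1})$. As $ab/(a+b)=\alpha$,

$$K_\theta(\theta)=\sqrt{\alpha/(2\pi)}\;e^{\mu(a+b)-\mu(a)-\mu(b)}.\tag{A.1}$$

This proves (i). Moreover $|A'''|\le A''$, so $A''(t)/A''(\theta)\ge e^{-|t-\theta|}$ and

$$\Phi(\theta,y)\ge\tfrac13\min(|y-\theta|,|y-\theta|^2).\tag{A.2}$$

For (ii), write $\Phi(y-t,y)=t^2F(y,t)$, where

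$$F(y,t)=\int_0^1z\,\frac{A''(y-zt)}{A''(y-t)}\,dz.$$

For $j\ge2$, $A^{(j)}/A''$ is a polynomial in $A'$. Hence $F$ has bounded derivatives of all orders on $\mathbb R\times[-1,1]$, and $F(y,0)=1/2$. By (A.1),

$$\log\frac{\sigma H}{\phi(s)}=-s^2\big[F(y,\sigma s)-\tfrac12\big]+\log\frac{w(y-\sigma s)}{w(y)}+\mu(a+b)-\mu(a)-\mu(b).$$

The derivatives of $\log w$ of positive order are bounded. Also $1/a$, $1/b$ and $1/(a+b)$ equal $\sigma^2$ times $1-\varepsilon$, $\varepsilon$ and $\varepsilon(1-\varepsilon)$, where $\varepsilon=A'(y-\sigma s)$.

For $|s|\le\sigma^{-1/4}$, the right side is thus $O(\sigma^{1/4})$. It has a Taylor expansion in $\sigma$ with coefficients polynomial in $s$ and remainder $O(\sigma^m(1+|s|)^{m+2})$. The coefficient of $\sigma$ is $-s^3\partial_tF(y,0)-s(\log w)'(y)$, which is odd. Exponentiating gives (3.3) in this range. For $|s|>\sigma^{-1/4}$, (A.2) gives

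$$\sigma H\le\exp\{-\tfrac13\min(s^2,|s|/\sigma)+C\sigma|s|\}=O(\sigma^me^{-|s|}),$$

and the Gaussian terms of (3.3) are $O(\sigma^me^{-|s|})$ as well.

The same proof with $w=1$ and $m=1$ gives $|K_\theta(y)-\phi_\sigma(y-\theta)|\le Ce^{-|s|}$, hence the first bound of (iii). Differentiating (i) and (A.1),

$$\partial_\theta\log K_\theta(y)=\alpha(y-\theta)+(1-2\varepsilon)\,\alpha\Phi(\theta,y)+O(1/\alpha).$$

Now $\int\alpha|y-\theta|e^{-|s|}dy\le C$, and by (A.2), $\int\alpha\Phi K_\theta\le\sqrt\alpha\int e^{-\alpha\Phi/2}\le C$. This gives the second bound. The third follows from the same formula and (A.2). Finally, for $\theta$ in a compact set, $\Phi$ and its first two $\theta$-derivatives are $O(1+|y|)$. With (A.1), this gives the last claim. $\square$

PROOF OF LEMMA 3.2. It suffices to take $g=K_\theta$. By symmetry we may assume $\varepsilon\le1/2$, so that $a\le2\alpha$. The kernel is analytic in the strip $|\operatorname{Im}y|<\pi$, and for $|\tau|\le1/2$,

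$$|K_\theta(y+i\tau)|=K_\theta(y)\,[1-2x(1-x)(1-\cos\tau)]^{-(a+b)/2}\le K_\theta(y)\,e^{\tau^2(a+b)x}.$$

If $X\sim\mathrm{Beta}(a,b)$ and $Z\sim\mathrm{Gamma}(a+b,1)$ are independent, then $XZ\sim\mathrm{Gamma}(a,1)$. By Jensen's inequality,

$$\|K_\theta(\cdot+i\tau)\|_1\le Ee^{\tau^2XZ}=(1-\tau^2)^{-a}\le e^{4\alpha\tau^2}.$$

For $0<\tau\le1/2$, Cauchy's formula then gives $\|K_\theta^{(m)}\|_1\le m!\,\tau^{-m}e^{4\alpha\tau^2}$.

The operator $\mathcal Df=f-V_{\Lambda/2}*f$ commutes with differentiation and satisfies $\|\mathcal Df\|_1\le C_0\|f'\|_1/\Lambda$. Since $V_\Lambda*V_{\Lambda/2}=V_{\Lambda/2}$, the function $f-V_\Lambda*f$ is unchanged when $f$ is replaced by $\mathcal D^mf$. Hence, for every $m\ge0$,

$$\|K_\theta-V_\Lambda*K_\theta\|_1\le(1+\|V\|_1)\Big(\frac{C_0m}{\Lambda\tau}\Big)^me^{4\alpha\tau^2}.$$

Take $\tau=\min\{1/2,\ \Lambda/(8eC_0\alpha)\}$ and $m=\lfloor\Lambda\tau/(eC_0)\rfloor$. $\square$

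## APPENDIX B: THE PRIORS AND DENSITIES OF [10]

*Finite mixtures.* The conditions of [10] on the locations and on $\alpha$ imply (P1) and (P2). For large $k$, the probability of having $k$ components lies between $e^{-Ck\log k}$ and $e^{-ck}$. Given $k$, the weights have a density at least $c^k$ on $\mathcal S_k$, and we set $p_i=0$ for $i>k$. The second part of (P3) is then immediate. For the first, the set $(1-\zeta/2)\omega+(\zeta/2)\mathcal S_k$ is within $\zeta$ of $\omega$ and has volume $(\zeta/2)^{k-1}/(k-1)!\ge\zeta^{Ck}$.

*Dirichlet process.* Let $\nu$ be the total mass of the base measure. Write $p_i=\xi_i\prod_{l<i}(1-\xi_l)$, where the $\xi_l$ are i.i.d. $\mathrm{Beta}(1,\nu)$, and write $\omega$ in the same form with numbers $\xi_l^0\in[0,1]$. If $|\xi_l-\xi_l^0|\le\zeta/k^2$ for all $l\le k$, then $\sum_{i\le k}|p_i-\omega_i|\le\zeta$. This has probability at least $[c(\zeta/k^2)^{\max(\nu,1)}]^k\ge\zeta^{Ck}$.

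Next, $-\log\sum_{i>k}p_i$ is Gamma distributed with shape $k$ and rate $\nu$. It is below $b_4k$ with probability at most $(\nu b_4k)^k/k!\le(e\nu b_4)^k$. This gives (P3) for small $b_4$.

*Assumption $\mathbf A_0$.* Let $k_0,k_1\le r$ be the orders of the first nonzero derivatives of $f_0$ at $0$ and at $1$. Then $x^j|f_0^{(j)}(x)|\le Cx^{k_0}$ for $j\le r$. The $l$th derivative of $f_0\circ A'$ is a sum of terms $x^jf_0^{(j)}(x)$, $j\le l$, multiplied by polynomials in $x$. So for $y\le0$, the $C^\beta$ norm of $f_0\circ A'$ on $[y-1,y+1]$ is at most $C(e^{k_0y}+e^{\beta y})\le Ce^{k_0y}$. The case $y\ge0$ is symmetric.

Therefore $u(y)=f_0(x)x^{-k_0}(1-x)^{-k_1}$ has finite $C^\beta(\mathbb R)$ norm. It is positive, with positive limits at $\pm\infty$. So (1.2) holds with $\gamma=(k_0+1,k_1+1)$ and some $L$.
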